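\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathsf{H}}

\title[The Dunkl-Opdam presentation by a change of variables]
{The Dunkl-Opdam presentation of the cyclotomic Cherednik algebra
via a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Griffeth and Webster showed that the rational Cherednik algebra of
$G(\ell,1,n)$ can be presented using the Dunkl-Opdam elements and two shift
operators. We prove this by one invertible change of variables, which carries
relations of one presentation to those of the other. Three families of
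relations are left over, among them the commutativity of the Dunkl-Opdam
elements, and these follow from the rest in a few lines. The proof uses no
earlier result about Cherednik algebras, and works over any commutative ring.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the rational Cherednik algebra $\HH$ of the group
$\Gamma=G(\ell,1,n)$. As defined by Etingof and Ginzburg \cite{EG}, it is
generated by $\Gamma$ and variables $x_i,y_i$. Webster's presentation theorem
\cite[Th.~2.3]{We} identifies it with an algebra $A$ generated by $\Gamma$,
the elements $u_i$ of Dunkl and Opdam \cite{DO}, and two shift operators
$\sigma,\tau$. This theorem is the basis of his results on weighted KLR
algebras and Coulomb branches. Our aim is a short and complete proof of it; we
do not revisit those applications.

In Section~\ref{sec:presentations}, we recall the two algebras. The
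presentation first appeared, in other conventions, in work of Griffeth
\cite[Th.~3.1]{Gr2}, and Gorsky, Simental and Vazirani treat the case $\ell=1$
in detail \cite[Th.~3.4]{GSV}. The proofs of Griffeth and Webster have two
separate halves. One half is that the relations of $A$ hold in $\HH$, and here
both rely on earlier calculations; Griffeth, for instance, quotes the
commutativity theorem of \cite{DO} and \cite[Prop.~4.3, Lem.~5.3]{Gr1}. The
other half rebuilds $\HH$ inside $A$. Webster does this by computing the
commutators of the proposed $x_i$ and $y_j$ for general indices, moving cycles
past $\sigma$, $\tau$ and the $u_i$.

In Section~\ref{sec:change}, we replace both halves by one substitution. The
point is to make it \emph{before} any Cherednik relation is imposed, and to
treat the $u_i$ on the same footing as $\sigma$ and $\tau$. The linear
relations of $A$, including those of Hecke type, then say only that three
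alphabets $x,y,z$ of free variables transform correctly under $\Gamma$. Five
further relations become the equation $z_1=x_1y_1$ and one representative of
each of the four $S_n$-orbits of relations of $\HH$. Everything else is
redundant. In particular, the commutativity of the $u_i$ is an output, and
takes no commutator calculation: $\sigma$ and $\tau$ shift indices in opposite
directions, so $\sigma\tau$, which is essentially $u_1$, commutes with every
$u_j$. We need neither the PBW theorem nor a faithful representation.

\section*{Acknowledgements}

The individual devices used here have precedents. The formulas for $\sigma$
and $\tau$ are those of \cite{Gr1,We}. Recovering an alphabet from one letter,
and its commutativity from one pair, is the method Griffeth uses for the
monoid $\Z_{\geq0}^n\rtimes S_n$ in \cite[\S3.1]{Gr2}, the closest antecedent
of our argument. It is well known that Jucys-Murphy elements turn the
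polynomial generators of a degenerate affine Hecke algebra into elements
permuted by $S_n$; see for example \cite{KN}. Commutators of the $x_j$ with
Dunkl-Opdam elements, like the one in Step~3 below, are recorded in
\cite[\S4.1]{Ma}, and reducing commutativity to the first element of the
family is familiar from the theory of Cherednik operators. For $\ell=1$, the
elimination of the generators $u_i$ is carried out in \cite{GSV}.

\section{Two presentations}
\label{sec:presentations}

Fix integers $\ell,n\geq1$, a commutative ring $\KK$, elements
$\hbar,k,\zeta\in\KK$ with $\zeta^\ell=1$, and a polynomial $p$ with
coefficients in $\KK$. The setting of \cite{We} is the case where
$\KK=\Bbbk[\hbar]$ for a field $\Bbbk$, the root $\zeta$ is primitive, and
$p(u)=\sum_{r,s=1}^{\ell-1}\zeta^{-rs}h_ru^s$.

Let $\Gamma=(\Z/\ell\Z)^n\rtimes S_n$, with $t_1,\dots,t_n$ the generators of
the cyclic factors, so that $wt_iw^{-1}=t_{w(i)}$ for $w\in S_n$. Write
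$r_j=(j,j+1)$ for $1\leq j<n$, and for $i\neq j$ put
\[
\kappa_{i,j}=k\sum_{m=0}^{\ell-1}t_i^mt_j^{-m},\qquad
\rho_{i,j}=\kappa_{i,j}\cdot(i,j).
\]
Both are symmetric in $i$ and $j$. Since $t_i\kappa_{i,j}=t_j\kappa_{i,j}$,
the $\rho_{i,j}$ commute with $t_1,\dots,t_n$. Hence so do the {\bf shifted
Jucys-Murphy elements}
\[
J_i=\sum_{1\leq j<i}\rho_{i,j}-p(\zeta^{-1}t_i)+\hbar\ \in\KK\Gamma .
\]

In a $\KK$-algebra equipped with a homomorphism from $\KK\Gamma$, call a tuple
$(b_1,\dots,b_n)$ {\bf covariant of weight $\epsilon$} if
\[
wb_iw^{-1}=b_{w(i)},\qquad t_jb_i=\zeta^{\epsilon\delta_{i,j}}b_it_j
\qquad(w\in S_n,\ 1\leq i,j\leq n).
\]
The {\bf Cherednik algebra} $\HH$ is generated over $\KK\Gamma$ by covariant
tuples $x$ and $y$ of weights $1$ and $-1$, with the relations (where
$i\neq j$)
\begin{subequations}\label{H}
\begin{align}
[x_i,x_j]&=0,\qquad [y_i,y_j]=0,\label{H-comm}\\
[x_i,y_j]&=-k\sum_{m=0}^{\ell-1}\zeta^{-m}t_i^mt_j^{-m}(i,j),\label{H-mixed}\\
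[x_i,y_i]&=\hbar+\sum_{j\neq i}\rho_{i,j}+p(t_i)-p(\zeta^{-1}t_i).\label{H-diag}
\end{align}
\end{subequations}
Its {\bf Dunkl-Opdam elements}, normalized as in \cite{We}, are
\begin{equation}\label{DO}
x_iy_i-J_i=y_ix_i+\sum_{j>i}\rho_{i,j}+p(t_i).
\end{equation}

For the second algebra, take symbols $\sigma,\tau,u_1,\dots,u_n$, and extend
the indices to $\Z$ by $u_{i+n}=u_i+\hbar$ and $t_{i+n}=\zeta^{-1}t_i$. In
particular $t_0=\zeta t_n$, and
\begin{equation}\label{kappa}
\kappa_{0,1}=k\sum_{m=0}^{\ell-1}\zeta^mt_n^mt_1^{-m}
=k\sum_{m=0}^{\ell-1}\zeta^{-m}t_1^mt_n^{-m}.
\end{equation}

\begin{definition}[{\cite[Def.~2.1]{We}}]
The algebra $A$ is generated over $\KK\Gamma$ by $\sigma,\tau,u_1,\dots,u_n$,
subject to three groups of relations. The {\bf linear relations} are
\begin{subequations}\label{lin}
\begin{align}
\sigma r_{j-1}&=r_j\sigma,\quad t_i\sigma=\sigma t_{i-1}
  &&(1<j<n,\ i\in\Z),\label{lin-s}\\
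\tau r_j&=r_{j-1}\tau,\quad t_i\tau=\tau t_{i+1}
  &&(1<j<n,\ i\in\Z),\label{lin-t}\\
r_ju_i-u_{r_j(i)}r_j&=(\delta_{i,j}-\delta_{i,j+1})\kappa_{j,j+1}
  &&(1\leq j<n,\ 1\leq i\leq n),\label{lin-ur}\\
u_it_j&=t_ju_i&&(i,j\in\Z).\label{lin-ut}
\end{align}
\end{subequations}
The five {\bf seam relations} are
\begin{subequations}\label{seam}
\begin{align}
\sigma^2r_{n-1}&=r_1\sigma^2,\label{seam-ss}\\
\tau^2r_1&=r_{n-1}\tau^2,\label{seam-tt}\\
\tau r_1\sigma&=\sigma r_{n-1}\tau+\kappa_{0,1},\label{seam-mixed}\\
\sigma\tau&=u_1-p(\zeta^{-1}t_1)+\hbar,\label{seam-st}\\
\tau\sigma&=u_n-p(t_n),\label{seam-ts}
\end{align}
\end{subequations}
of which the first three are absent if $n=1$. The last group is
\begin{equation}\label{rest}
u_i\sigma=\sigma u_{i-1},\qquad u_i\tau=\tau u_{i+1},\qquad
u_iu_j=u_ju_i\qquad(i,j\in\Z).
\end{equation}
\end{definition}

\begin{remark}
We have corrected three misprints in the arXiv text of \cite{We}. The
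undefined symbol $r_n$ appears there in place of $r_{n-1}$ in \eqref{seam-ss}
and \eqref{seam-tt}. The relation \eqref{lin-ur} is displayed with the
opposite sign; ours is the sign of Webster's pictures and proof, and the one
satisfied by \eqref{DO}. Lastly, \eqref{H-mixed} is printed with $\zeta^m$ in
place of $\zeta^{-m}$. The general definition of $\HH$ gives $\zeta^{-m}$,
since the reflection $s=t_i^mt_j^{-m}(i,j)$ contributes
$k\langle x_i-sx_is^{-1},y_j\rangle s$ to $[x_i,y_j]$, and
$sx_is^{-1}=\zeta^{-m}x_j$.
\end{remark}

\section{A change of variables}
\label{sec:change}

We will use the cycles $c=(1,2,\dots,n)$, $\chi_i=(i,i-1,\dots,1)$ and
$\upsilon_i=(i,i+1,\dots,n)$. Note that $\chi_i(1)=i$ and
$\upsilon_i=\chi_ic$.

\begin{theorem}[Griffeth, Webster]\label{main}
There is an isomorphism $\HH\to A$ which is the identity on $\KK\Gamma$ and
sends
\[
x_i\mapsto\chi_i\sigma\upsilon_i^{-1},\qquad
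y_i\mapsto\upsilon_i\tau\chi_i^{-1},\qquad
x_iy_i-J_i\mapsto u_i.
\]
\end{theorem}

In Webster's diagrams on a cylinder, $\sigma$ moves every strand one step to
the right, and $x_1$ winds the first strand once around. Our substitution
$\sigma=x_1c$ looks as follows for $n=3$, though the proof does not depend on
pictures:
\[
\tikz[very thick,baseline=-2pt,yscale=.8]{
  \draw[dashed,thin] (0,-1)--(0,1);
  \draw[dashed,thin] (2,-1)--(2,1);
  \draw (.5,-1)--(1,1);
  \draw (1,-1)--(1.5,1);
  \draw (1.5,-1)--(2,0);
  \draw (0,0)--(.5,1);}
\quad=\quad
\tikz[very thick,baseline=-2pt,yscale=.8,rounded corners]{
  \draw[dashed,thin] (0,-1)--(0,1);
  \draw[dashed,thin] (2,-1)--(2,1);
  \draw (.5,-1)--(1,0)--(1,1);
  \draw (1,-1)--(1.5,0)--(1.5,1);
  \draw (1.5,-1)--(.5,0)--(2,.6);
  \draw (0,.6)--(.5,1);}
\]

\begin{proof}
Let $F$ be the algebra generated over $\KK\Gamma$ by covariant tuples $x,y,z$
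of weights $1,-1,0$, with no other relations. We make the substitution
\begin{equation}\label{sub}
\sigma=x_1c,\qquad\tau=c^{-1}y_1,\qquad u_i=z_i-J_i\quad(1\leq i\leq n),
\end{equation}
and take the three groups of relations in turn. By periodicity, a relation
indexed by $\Z$ need only be considered for $n$ consecutive indices.

\medskip\noindent
{\it Step 1: \eqref{sub} identifies the algebra defined by the linear
relations alone with $F$.}
A covariant tuple of weight $\epsilon$ is the same thing as a single element
$b_1$ with
\begin{equation}\label{first}
r_jb_1=b_1r_j\quad(1<j<n),\qquad
t_ib_1=\zeta^{\epsilon\delta_{i,1}}b_1t_i\quad(1\leq i\leq n).
\end{equation}
Indeed, these $r_j$ generate the stabilizer of $1$, so $b_{w(1)}=wb_1w^{-1}$
is well defined, and covariance follows by conjugation. Since $cr_{j-1}=r_jc$
and $ct_{i-1}=\zeta^{\delta_{i,1}}t_ic$ for the same range of indices,
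\eqref{lin-s} is exactly \eqref{first} for $x_1=\sigma c^{-1}$ with
$\epsilon=1$, and \eqref{lin-t} is exactly \eqref{first} for $y_1=c\tau$ with
$\epsilon=-1$.

The relations \eqref{lin-ur} and \eqref{lin-ut} form an inhomogeneous linear
system in the $u_i$, whose homogeneous part expresses covariance of weight
$0$. The tuple $(-J_i)$ is a particular solution. It commutes with the $t_j$,
and as $r_j$ reverses the order of the pair $j,j+1$ and of no other pair,
\[
J_{r_j(i)}-r_jJ_ir_j=(\delta_{i,j}-\delta_{i,j+1})\rho_{j,j+1},
\]
which gives \eqref{lin-ur} on multiplying by $r_j$ on the right. So the system
says exactly that $z_i=u_i+J_i$ is covariant of weight $0$.

\medskip\noindent
{\it Step 2: the quotient of $F$ by the seam relations is $\HH$.}
In $F$ we have
\[
\sigma=cx_n,\qquad\tau=y_nc^{-1},\qquad
\sigma^2=x_1x_2c^2,\qquad\tau^2=c^{-2}y_2y_1,
\]
and $c^{-1}r_1c=(1,n)=cr_{n-1}c^{-1}$, whence $c^2r_{n-1}=r_1c^2$. (For $n=1$,
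ignore the formulas that involve two distinct indices.) Therefore
\begin{align*}
\sigma^2r_{n-1}-r_1\sigma^2&=[x_1,x_2]\,r_1c^2,
  &\sigma\tau&=x_1y_1,\\
\tau^2r_1-r_{n-1}\tau^2&=c^{-2}r_1\,[y_1,y_2],
  &\tau\sigma&=y_nx_n,\\
\tau r_1\sigma-\sigma r_{n-1}\tau&=[y_n,x_1]\,(1,n).
\end{align*}
After cancelling group elements, the five relations \eqref{seam} read
\begin{gather*}
[x_1,x_2]=0,\qquad[y_1,y_2]=0,\qquad[x_1,y_n]=-\kappa_{0,1}\cdot(1,n),\\
z_1=x_1y_1,\qquad z_n-y_nx_n=J_n+p(t_n).
\end{gather*}
Imposing a relation also imposes its $S_n$-conjugates. The fourth relation
thus says $z_i=x_iy_i$ for all $i$. This just eliminates $z$, because
$(x_iy_i)$ is already covariant of weight $0$. The other four are then
\eqref{H-comm} for the pair $(1,2)$, \eqref{H-mixed} for the pair $(1,n)$ (see
\eqref{kappa}), and \eqref{H-diag} for $i=n$. Since $S_n$ is transitive on
indices and on ordered pairs of distinct indices, their conjugates are
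precisely the relations \eqref{H}.

\medskip\noindent
{\it Step 3: the relations \eqref{rest} already hold in this quotient.}
We now work in $\HH$, where $u_i=x_iy_i-J_i$, and where \eqref{lin} and
\eqref{seam} hold. Bracketing $\sigma\tau\sigma$ in two ways gives
\[
u_1\sigma=\big(\sigma\tau+p(\zeta^{-1}t_1)-\hbar\big)\sigma
=\sigma\big(\tau\sigma+p(t_n)-\hbar\big)=\sigma u_0 .
\]
Let $1<i\leq n$. The element $g=cJ_{i-1}c^{-1}=J_i-\rho_{1,i}$ does not
involve the index $1$, so it commutes with $x_1$. Moreover, by
\eqref{H-mixed},
\[
\rho_{1,i}\,x_1=x_i\cdot k\sum_{m=0}^{\ell-1}\zeta^{-m}t_1^mt_i^{-m}(1,i)
=x_i[y_i,x_1].
\]
Hence
\[
u_i\sigma=(x_iy_i-\rho_{1,i}-g)\,x_1c=x_1(x_iy_i-g)\,c=\sigma u_{i-1}.
\]

Exchanging $x_i$ with $y_i$, fixing the $t_i$ and inverting permutations
defines an anti-automorphism of $\HH$: it respects covariance and
\eqref{H-comm}, swaps $i$ and $j$ in \eqref{H-mixed}, and fixes
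\eqref{H-diag}. It fixes each $u_i$ and exchanges $\sigma$ with $\tau$, so we
also have $\tau u_i=u_{i-1}\tau$.

It follows that $u_j\sigma\tau=\sigma u_{j-1}\tau=\sigma\tau u_j$, so $u_j$
commutes with $u_1$ by \eqref{seam-st} and \eqref{lin-ut}. For
$1\leq i<j\leq n$, the relation \eqref{lin-ur} expresses $u_i$ in terms of
$u_1$, $r_1,\dots,r_{i-1}$ and $t_1,\dots,t_i$. All of these commute with
$u_j$, so $u_iu_j=u_ju_i$.

\medskip
Thus \eqref{sub}, with $z_i=x_iy_i$, identifies $A$ with $\HH$. Under this
identification, $x_i=\chi_ix_1\chi_i^{-1}=\chi_i\sigma\upsilon_i^{-1}$ and
$y_i=\chi_iy_1\chi_i^{-1}=\upsilon_i\tau\chi_i^{-1}$, as required.
\end{proof}

\begin{remark}
The proof shows that the relations \eqref{rest} can be deleted from the
definition of $A$, so they need not be checked when constructing a module.
Running Steps 1 and 2 without $z$ removes the generators $u_i$ as well: $\HH$
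is generated over $\KK\Gamma$ by $\sigma$ and $\tau$, subject to
\eqref{lin-s}, \eqref{lin-t}, \eqref{seam-ss}--\eqref{seam-mixed} and
\[
c^{-1}\sigma\tau c-\tau\sigma=J_n+p(t_n).
\]
\end{remark}

\end{document}
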